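\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Exact Phase Diagram of Closely Spaced Double-Layer Quantum Hall
Ferromagnets in a Tilted Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A parallel magnetic field drives the $\nu=1$ double-layer quantum Hall
ferromagnet out of its commensurate state. We find the ground state energy and
magnetic order of the lowest Landau level Coulomb problem exactly in the limit of
small layer separation, with matching upper and lower bounds and no mean-field
assumption. There are three phases: commensurate, uniformly canted, and a planar
soliton lattice. The Pokrovsky-Talapov critical field is exact up to a threshold
in the tunneling amplitude, and too large above it. The canted incommensurate
phase of earlier theories is absent in this limit. In its place is a first-order
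line, which we obtain in closed form.
\end{abstract}

\maketitle

Double-layer electron systems at total filling $\nu=1$ behave as ferromagnets in
the layer degree of freedom, or isospin. When the magnetic field is tilted their
activation gap falls quickly and then levels off \cite{murphy}. Yang {\it et al.}
\cite{yang} traced this to a commensurate-incommensurate transition, which they
located by mapping the mean-field energy of an isospin confined to the XY plane
onto the Pokrovsky-Talapov (P-T) model \cite{pt}. The resulting soliton lattice
has been studied in detail \cite{long,hanna}. Radzihovsky \cite{radz} then
observed that for closely spaced layers the isospin can cant out of the plane.
Abolfath, Radzihovsky and MacDonald \cite{arm} obtained a Hartree-Fock diagram
with four quantum Hall phases, planar or canted and commensurate or
incommensurate, joined by continuous transitions. These treatments compare trial
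states and test their linear stability. They give no lower bound on the energy,
either for the electrons or for the classical model with three isospin
components.

In this paper we supply both lower bounds, and find that they change the phase
diagram. We consider two layers of zero thickness at separation $d$, with Coulomb
interactions, a neutralizing background and polarized real spins, in the lowest
Landau level. Lengths are in units of the magnetic length $\ell$, and energies in
units of $e^2/\epsilon\ell$. The parallel field gives the tunneling amplitude $t$
a phase $e^{iQx}$. We write
\begin{equation}
Q=qd,\qquad t=2\pi\rho d^2h,\qquad \rho=\frac1{16\sqrt{2\pi}},
\end{equation}
so that $q=B_\parallel/B_\perp$ and $\rho$ is the isospin stiffness at $d=0$
\cite{sondhi,yang}. We take the thermodynamic limit first, and then let $d\to0$
at fixed $h,q>0$. Exchange, charging and tunneling all compete in this regime.

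The answer involves one complete elliptic integral,
\begin{equation}
\lambda(a)=\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,|e^{i\phi}-a|
=\sum_{j\ge0}\binom{1/2}{j}^{2}a^{2j},
\label{lambda}
\end{equation}
with $\lambda(1)=4/\pi$. The ratio $\lambda^2/a$ decreases on $(0,1]$, because
$|e^{i\phi}-a|^2/a=a+a^{-1}-2\cos\phi$. Let $a$ be the largest number in $(0,1]$
for which
\begin{equation}
h/a\ \ge\ \max\{\,q^2-2,\ q^2/\lambda(a)^2\,\}.
\label{adef}
\end{equation}
{\it We prove that the ground state energy per area $E(d)$, defined below
Eq.~(\ref{H}), satisfies}
\begin{equation}
\lim_{d\to0}\Big[\frac{E(d)}{\rho d^2}-1\Big]
={\cal E}\equiv\frac{q^2}{2}-\frac h2\Big(a+\frac1a\Big).
\label{main}
\end{equation}
{\it Away from the phase boundaries, every state with energy density
$E(d)+o(d^2)$ has the isospin order listed in Table~\ref{tab}.} The precise
meaning of the second statement is given after Eq.~(\ref{transport}).

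\begin{table}[b]
\caption{The three phases. The unit vector ${\bf n}(x)$ is the isospin direction
at position $x/d$, in the frame that rotates with the tunneling field. In the last
row $\phi'=-(q/\lambda)|e^{i\phi}-a|$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Phase & Value of $a$ & ${\bf n}(x)$\\
\hline
Commensurate & $a=1$ & $(1,0,0)$\\
Canted & $a=h/(q^2-2)$ & $(a,0,\pm\sqrt{1-a^2})$\\
Soliton lattice & $\lambda^2/a=q^2/h$ & $(\cos\phi,\sin\phi,0)$
\end{tabular}
\end{ruledtabular}
\end{table}

The phase boundaries follow from Eq.~(\ref{adef}). The commensurate phase ends at
\begin{equation}
(B_\parallel^\ast/B_\perp)^2=\min\{16h/\pi^2,\ h+2\}.
\label{Bstar}
\end{equation}
The first entry is the field of Ref.~\cite{yang}, and the second is the canting
field of Ref.~\cite{radz}. They cross at $h_0=2\pi^2/(16-\pi^2)\approx3.22$, or
$t\approx0.50\,d^2$. For $h<h_0$ there is a single transition, to the soliton
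lattice. For $h>h_0$ the canted phase comes first. Since $(\lambda^2-1)/a$
increases with $a$, that phase occupies one interval of $q$, which ends on the
line
\begin{equation}
h=\frac{2a}{\lambda(a)^2-1},\quad q^2=\frac{2\lambda(a)^2}{\lambda(a)^2-1},
\quad 0<a<1.
\label{first}
\end{equation}
There the squared layer imbalance $n_z^2$ jumps from $1-a^2$ to zero and the
planar soliton lattice takes over. At large $h$ this happens at $q\simeq h/2$.

We start the derivation from the $SU(2)$ symmetric part of the interaction. For a
trace-class operator $f$ on the Landau level orbitals, define the excess charge
and the isospin
\begin{equation}
\begin{aligned}
D(f)&=\sum f_{jk}\,c^\dagger_{j\alpha}c_{k\alpha}-\Tr f,\\
{\bf S}(f)&=\sum f_{jk}\,c^\dagger_{j\alpha}
\boldsymbol\sigma_{\alpha\beta}c_{k\beta}.
\end{aligned}
\end{equation}
Their norms are at most a constant times the trace norm of $f$, and
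$[D(f),{\bf S}(f')]={\bf S}([f,f'])$. A subscript ${\bf r}$ will denote magnetic
translation by ${\bf r}$. Let $\gamma_0$ project on the coherent orbital at the
origin, let $g_s$ be the normalized Gaussian of variance $s$ in each coordinate,
and put $\gamma_s=\int d^2r\,g_s({\bf r})\gamma_{0,\bf r}$. This is a thermal
state of the guiding center oscillator, with eigenvalues $(1-z)z^j$, where
$z=s/(1+s)$. The operator $D(\gamma_s)/2\pi$ is the excess density smeared with
$g_s$. Now
\[
\frac{2\pi e^{-kd}}{k}=\int_0^\infty\! ds\,K_d(s)e^{-sk^2},\quad
K_d=2\sqrt{\frac\pi s}\,e^{-d^2/4s}.
\]
Giving every pair of electrons the interlayer interaction therefore produces,
apart from a constant self-energy per electron, the energy density
\begin{equation}
H_d=\frac1{8\pi^2}\int_0^\infty ds\,K_d(s)\,D(\gamma_s)^2\ \ge0 .
\label{Hd}
\end{equation}
It is finite only at $\nu=1$.

We need two properties of $D(\gamma_s)$. The first is that {\it a state $\Omega$
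with $D(\gamma_{s,\bf r})\Omega=0$ for one $s$ and all ${\bf r}$ is a mixture of
the filled levels $|{\bf n}\rangle$ polarized along unit vectors ${\bf n}$.}
Indeed, a bounded operator orthogonal to all $\gamma_{s,\bf r}$ has vanishing
coherent state expectation values, and so is zero. The $\gamma_{s,\bf r}$ thus
span a dense set, and $D(f)\Omega=0$ for every $f$. The choice
$f=|j\rangle\langle j|$ shows that each orbital of an orthonormal basis is singly
occupied. The choice $f=|j\rangle\langle k|$ shows that each pair of orbitals is
in a triplet. By the quantum de Finetti theorem \cite{definetti}, a state of
infinitely many spins in which every pair is symmetric is a mixture of products
of identical pure states. This is the assertion.

The second property is that the isospin gradient is a commutator with the charge.
Let $X$ be the guiding center coordinate, with $X_{j,j+1}=\sqrt{(j+1)/2}$, and
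put $J=i[X,\gamma_s]$. The $(j,j+1)$ element of $\partial_x\gamma_{s,\bf r}$ at
${\bf r}=0$ is $X_{j,j+1}(1-z)^2z^j$, while that of $i[\gamma_s,J]$ is
$X_{j,j+1}(1-z)^4z^{2j}$. Both matrices are symmetric and have no other elements.
Hence, with $s'=s^2/(1+2s)$, which corresponds to $z'=z^2$,
\begin{equation}
\begin{aligned}
i[D(\gamma_{s,\bf r}),{\bf S}(J_{\bf r})]
&=\tau\,\partial_x{\bf S}(\gamma_{s',\bf r}),\\
\tau=\Big(\frac{1-z}{1+z}\Big)^2&=\frac1{(1+2s)^2}=\Tr J^2 .
\end{aligned}
\label{comm}
\end{equation}
A rotated version holds for $\partial_y$. Since $\Tr J=0$, Wick's theorem gives
\begin{equation}
\langle{\bf n}|[{\bf k}\cdot{\bf S}(J)]^2|{\bf n}\rangle
=\tau\,[\,{\bf k}^2-({\bf k}\cdot{\bf n})^2]
\label{var}
\end{equation}
for any real vector ${\bf k}$. The stiffness will enter through the fact that
\begin{equation}
d\kappa(s)=\frac{K_0(s)\,\tau(s)}{16\pi^2\rho}\,ds
\label{kappa}
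\end{equation}
is a probability measure. This follows from
$\int_0^\infty s^{-1/2}(1+2s)^{-2}ds=\pi/2\sqrt2$.

The symmetry is lowered by the additional repulsion
$U_d(r)=r^{-1}-(r^2+d^2)^{-1/2}$ within each layer. Its energy density is
\[
W_d=\frac12\sum_\alpha\int\! d^2r\,U_d(r)\,
\psi^\dagger_\alpha(0)\psi^\dagger_\alpha({\bf r})
\psi_\alpha({\bf r})\psi_\alpha(0),
\]
where $\psi$ is the projected field. By the exclusion principle the four-fermion
operator has norm $(1-e^{-r^2/2})/4\pi^2$. Also $U_d/d^2$ is bounded by, and
tends to, $1/2r^3$. Thus $W_d/d^2$ converges in norm to an operator $W$, and
\begin{equation}
\langle{\bf n}|W|{\bf n}\rangle=\frac{1+n_z^2}{16\pi}
\int_0^\infty\!dr\,\frac{1-e^{-r^2/2}}{r^2}=\rho\,(1+n_z^2).
\label{W}
\end{equation}

Tunneling adds an isospin field along $(\cos Qx,\sin Qx,0)$, so the full energy
density at the origin is
\begin{equation}
H=H_d+W_d-\rho d^2h\,S^x(\gamma_0).
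\label{H}
\end{equation}
The system is symmetric under translations along $y$, and under screw
translations, which combine a shift $x$ with an isospin rotation by $Qx$ about
$\hat z$. We work on the infinite plane and define $E(d)$ as the infimum of
$\langle H\rangle$ over all states with these invariances. States of broken
symmetry are included through their averages over translations, which have no
greater mean energy density.

The upper bound comes from the usual Landau gauge determinants \cite{arm}. Take
${\bf n}$ from Table~\ref{tab}, and let ${\bf m}(x)$ be ${\bf n}(x+x_0)$ rotated
by $qx$ about $\hat z$. Fill the one-body projector
$\frac12[1+{\bf m}(dX)\cdot\boldsymbol\sigma]$. Then
$\langle D(\gamma_s)\rangle=0$, and
\[
\langle D(\gamma_s)^2\rangle=\frac14\!\int\!\!\!\int\! dXdX'\,
|\gamma_s(X,X')|^2\,|{\bf m}(dX)-{\bf m}(dX')|^2 .
\]
Averaging over $x_0$, denoted by a bar, makes the state invariant and bounds this
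by $\frac14d^2\tau\,\overline{|{\bf m}'|^2}$. Since $K_d\le K_0$,
Eq.~(\ref{kappa}) gives
$\langle H_d\rangle\le\frac12\rho d^2\,\overline{|{\bf m}'|^2}$. Near the origin
the determinant converges to $|{\bf n}(x_0)\rangle$, so
\begin{equation}
\limsup_{d\to0}\Big[\frac{E(d)}{\rho d^2}-1\Big]\le
\overline{\tfrac12|{\bf n}'|^2+q\,\boldsymbol\xi\cdot{\bf n}'+V({\bf n})}.
\label{upper}
\end{equation}
Here $\boldsymbol\xi=\hat z\times{\bf n}$ and, with $w=n_x+in_y$,
\begin{equation}
\begin{aligned}
V&=\tfrac12q^2|w|^2+n_z^2-hn_x\\
&={\cal E}+\frac h{2a}|w-a|^2+\frac12\Big(\frac ha+2-q^2\Big)n_z^2 .
\end{aligned}
\label{V}
\end{equation}
For the two uniform profiles $V={\cal E}$. For the soliton lattice
$V={\cal E}+\frac12\phi'^2$, and $\phi'^2+q\phi'$ averages to zero by
Eq.~(\ref{lambda}). In each case the right side of Eq.~(\ref{upper}) is
${\cal E}$.

We now turn to the lower bound, where no form may be assumed for the state.
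Consider any sequence of invariant states $\Omega$ with $d\to0$ and
$\langle H\rangle=O(d^2)$. Pass to a subsequence along which
$\langle H\rangle/d^2$ and the expectation values of all bounded observables
converge. Put
\begin{equation}
I_s=\liminf_{d\to0}\frac{4\langle D(\gamma_s)^2\rangle}{\tau d^2}.
\end{equation}
The last two terms of $H$ have norm $O(d^2)$, so by Fatou's lemma $I_s$ is finite
for almost every $s$. The limiting state is then a mixture of the
$|{\bf n}\rangle$, with some distribution $P$, and
\begin{equation}
\lim\Big[\frac{\langle H\rangle}{\rho d^2}-1\Big]\ge
\int\frac{I_s}2\,d\kappa+\int(n_z^2-hn_x)\,dP .
\label{fatou}
\end{equation}
Our task is to bound $I_s$ in terms of $P$. Fix $s>0$ with $I_s<\infty$, and pass
to a further subsequence on which the $\liminf$ is a limit. Writing
$D_{\bf r}=D(\gamma_{s,\bf r})$, we have $\|D_{\bf r}\Omega\|=O(d)$ uniformly in
${\bf r}$. Constants below may depend on $s$.

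The order parameter is the block isospin ${\bf M}={\bf S}(\gamma_{1/d})$. It
averages over a length $d^{-1/2}$, between the magnetic length and the scale
$1/d$ of the texture. Because $\|\gamma_{1/d}\|=O(d)$, the components of
${\bf M}$ commute with one another, and with any ${\bf S}(J_{\bf r})$, up to
$O(d)$ in norm. They commute with the charge more accurately:
\begin{equation}
\|[D_{\bf r},{\bf M}]\|=O(d^{3/2})\quad\hbox{uniformly in }{\bf r}.
\label{DM}
\end{equation}
To see this, note that $\gamma_{1/d}$ is the Landau level projection of the
function $2\pi g_{1/d}$. Its commutator with a coherent state projector has trace
norm at most a constant times $\sup|\nabla g_{1/d}|=O(d^{3/2})$, and
$\gamma_{s,\bf r}$ is an average of such projectors.

We next show that ${\bf M}$ agrees with the local polarization, adapting the
two-block argument of hydrodynamic limits \cite{gpv}. Let
$C({\bf r})=\langle{\bf S}(\gamma_{s'})\cdot{\bf S}(\gamma_{s',\bf r})\rangle$.
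We differentiate with Eq.~(\ref{comm}) and let $D_{\bf r}$ act on the state. The
only remainder is its commutator with ${\bf S}(\gamma_{s'})$, which has Gaussian
decay. Thus $|\nabla C|=O(d)+O(e^{-c_0r^2})$ for some $c_0>0$. At any fixed
radius $r_0$ the limit of $C$ is its ferromagnetic value,
$1+2\Tr\gamma_{s'}\gamma_{s',{\bf r}}$. Integrating outward from a large $r_0$
shows that $C({\bf r})\to1$ throughout $1\ll r\ll1/d$. Both ${\bf M}$ and
${\bf M}_L={\bf S}(\gamma_{L^2})$ are Gaussian averages of
${\bf S}(\gamma_{s',\bf r})$, and scalar products are unaffected by screw
rotations. Expanding the square therefore gives
\begin{equation}
\lim_{L\to\infty}\limsup_{d\to0}\ \sup_{r\le d^{-2/3}}
\|({\bf M}_{L,\bf r}-{\bf M})\Omega\|=0 .
\label{twoblock}
\end{equation}
In particular the moments of ${\bf M}$ converge to those of $P$.

Equation~(\ref{twoblock}) also lets us replace local operators by functions of
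${\bf M}$. Let $A=S^\mu(J)S^{\mu'}(J)$, let
$A({\bf n})=\langle{\bf n}|A|{\bf n}\rangle$, which is a polynomial, and set
$g=g_{1/d-s'}$. Then
\begin{equation}
\Big\|\Big(\int d^2r\,g({\bf r})A_{\bf r}-A({\bf M})\Big)\Omega\Big\|\to0 .
\label{replace}
\end{equation}
For in each $|{\bf n}\rangle$, both ${\bf M}_L$ and the average of $A_{\bf r}$
with weight $g_{L^2}$ have variance $O(L^{-2})$. As $d\to0$ that average thus
differs from $A({\bf M}_L)$ by $O(1/L)$ when acting on $\Omega$. The same holds
after a translation by $r\le d^{-2/3}$, since the accompanying rotation angle
tends to zero. Averaging over these translations, using Eq.~(\ref{twoblock}), and
letting $L\to\infty$ gives Eq.~(\ref{replace}).

We can now extract the exchange energy. Let ${\bf M}(x)$ be the screw translate
of ${\bf M}$ through the distance $x/d$. Let $G({\bf n}_1,{\bf n}_2)$ be a real
polynomial, evaluated on ${\bf M}(0)$ and ${\bf M}(x)$ with symmetric ordering.
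Since $\gamma_{1/d}=\int d^2r\,g\,\gamma_{s',\bf r}$, Eqs.~(\ref{comm}) and
(\ref{DM}) yield
\begin{multline}
\frac{d}{dx}\langle G\rangle+q\langle\boldsymbol\xi_2\cdot\nabla_2G\rangle\\
=\frac1{\tau d}\int d^2r\,g({\bf r})\,
\langle i[D_{\bf r},B_{\bf r}]\rangle+O(d^{1/2}).
\label{current}
\end{multline}
Here $D_{\bf r}$ and ${\bf S}(J_{\bf r})$ are screw translated along with
${\bf M}(x)$. The Hermitian operator $B_{\bf r}$ is the sum of the terms obtained
by replacing one factor ${\bf M}(x)$ in $G$ by ${\bf S}(J_{\bf r})$. In norm it
equals ${\bf S}(J_{\bf r})\cdot\partial G/\partial{\bf n}_2+O(d)$. By
Eqs.~(\ref{replace}) and (\ref{var}),
\[
\int d^2r\,g\,\|B_{\bf r}\Omega\|^2=\tau\langle|\nabla_2G|^2\rangle+o(1),
\]
where $\nabla$ is the gradient on the unit sphere. The uncertainty relation
$|\langle[D,B]\rangle|\le2\|D\Omega\|\,\|B\Omega\|$ then bounds the magnitude of
the right side of Eq.~(\ref{current}) by
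$\frac12I_s+\frac12\langle|\nabla_2G|^2\rangle+o(1)$, uniformly in $x$.

The moments $\langle G\rangle$ are therefore equicontinuous in $x$. Along a
subsequence they converge to those of a joint distribution $P_x$ of two unit
vectors. Both marginals of $P_x$ are $P$, the two vectors coincide at $x=0$, and
\begin{equation}
\frac d{dx}\!\int\! G\,dP_x+\!\int\!\big[q\,\boldsymbol\xi_2\cdot\nabla_2G
-\tfrac12|\nabla_2G|^2\big]dP_x\le\frac{I_s}2 .
\label{key}
\end{equation}
Read in integrated form, this extends by polynomial approximation to all $C^1$
functions $G$. For $G=u({\bf n}_2)$ the first term vanishes. Substituting in
Eq.~(\ref{fatou}), we find for every $C^1$ function $u$ on the sphere
\begin{equation}
\lim\Big[\frac{\langle H\rangle}{\rho d^2}-1\Big]\ge
\int\Big[V-\frac12|q\boldsymbol\xi-\nabla u|^2\Big]dP .
\label{lower}
\end{equation}
The same bracket bounds the classical energy density in Eq.~(\ref{upper}) from
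below, up to the total derivative $\partial_xu({\bf n})$, as one sees by
completing a square.

It remains to choose $u$. Such functions are known as subsolutions, or
calibrations, in the theory of minimizing orbits \cite{kam}, and have recently
been used for chiral skyrmions \cite{skyrmion}. The one needed here is provided
by the following statement. {\it For every $0<a<1$ there is a $C^1$ function
$u_a$ on the sphere such that}
\begin{equation}
|\lambda(a)\boldsymbol\xi-\nabla u_a|\le|w-a| ,
\label{calib}
\end{equation}
{\it with $\lambda\boldsymbol\xi-\nabla u_a=|w-a|\boldsymbol\xi$ on the equator.}
Geometrically, this says that no closed path on the sphere has a smaller length,
weighted by $|w-a|$, per unit of enclosed projected area than the equator.

To construct $u_a$, put $c=\sqrt{1-a^2}$ and use the conformal coordinates
\[
{\bf n}=\frac{(\cos\Phi+a\cosh\eta,\ c\sin\Phi,\ c\sinh\eta)}{T},
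\]
with $T=\cosh\eta+a\cos\Phi$. The equator is $\eta=0$, and the two points $w=a$
are $\eta=\pm\infty$. We abbreviate
\begin{gather*}
v=a\cos\Phi,\quad b=a\sin\Phi,\quad T_0=1+v,\\
N=\sqrt{1-v^2},\quad\delta=N-c,
\end{gather*}
so that $b^2=\delta(N+c)$. The metric is $(c/T)^2(d\eta^2+d\Phi^2)$, and
$|w-a|=cN/T$. The one-form dual to $\boldsymbol\xi$ is
$n_xdn_y-n_ydn_x=c^3T^{-2}d\Phi+a\,dn_y$. With $u_a=\lambda an_y-c^2F$,
Eq.~(\ref{calib}) becomes
\begin{equation}
(\lambda c+T^2\partial_\Phi F)^2+(T^2\partial_\eta F)^2\le N^2 .
\label{Fcond}
\end{equation}

The required behavior on the equator fixes $F=p/T_0^2$ there, where
\begin{equation}
p(\Phi)=T_0^2\int_0^\Phi d\Phi\,\frac{N-\lambda c}{T_0^2}.
\end{equation}
On the equator $d\phi=c\,d\Phi/T_0$, so $\oint NT_0^{-2}d\Phi=2\pi\lambda/c^2$,
while $\oint T_0^{-2}d\Phi=2\pi/c^3$. Hence $p$ is smooth, periodic and odd, and
vanishes at $0$ and $\pi$. It solves ${\cal L}p\equiv p'+2bp/T_0=N-\lambda c$.

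We need two-sided bounds on $p$. Let $\mu=2(\lambda-1)/a^2$ and $\beta=\mu c$.
The series (\ref{lambda}) has positive coefficients and sums to $4/\pi$ at $a=1$,
so $\frac12\le\mu\le\frac12+a^2/20$. We claim that
\begin{equation}
2p=b\,(\theta\delta-\beta v)\quad\hbox{with}\quad\mu\le\theta(\Phi)\le1 .
\label{pbound}
\end{equation}
For constant $\theta$, call the right side $2p_\theta$. Direct differentiation
gives ${\cal L}(p-p_\theta)=\delta R_\theta$, where
\[
R_\theta=1-\theta v\Big(1+\frac c{2N}\Big)-\frac{\theta b^2+\beta(N+c)}{T_0}.
\]
At the two ends of the range of $\theta$ this simplifies to
\begin{gather*}
NR_\mu=(1-\mu)N-\mu c\,(1-v/2),\\
\frac{T_0R_1}c=(1-\mu)c-\sqrt{\frac{1+v}{1-v}}\,\big[\mu-(\mu-\tfrac12)v\big].
\end{gather*}
Now $p-p_\theta=T_0^2\int_0^\Phi\delta R_\theta T_0^{-2}d\Phi$ vanishes at
$\Phi=\pi$, so each $R_\theta$ must change sign on $(0,\pi)$. The first
expression is concave in $v$, and is positive at $v=a$ because $\mu(2-a/2)<1$. It
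therefore changes sign once, from positive to negative, as $\Phi$ increases. The
second decreases with $v$, because
$(\mu-\frac12)/[\mu-(\mu-\frac12)v]<1\le1/(1-v^2)$. It therefore changes sign
once, from negative to positive. Thus $p_\mu\le p\le p_1$ on $[0,\pi]$, and
Eq.~(\ref{pbound}) follows for all $\Phi$ by oddness.

We extend $F$ off the equator by
\begin{equation}
F=\frac p{T^2}-\frac{\beta b^3(\cosh\eta-1)}{3T^3}.
\end{equation}
Its gradient on the sphere is $O(1/T)$, so it is $C^1$ at the points
$\eta=\pm\infty$ as well. Put $\zeta=T_0/T\in(0,1]$ and
$\Sigma=(1-\zeta)b^2/T_0$. Using the equation for $p$ and Eq.~(\ref{pbound}), we
find
\[
\lambda c+T^2\partial_\Phi F=N-\Sigma Z,\quad
T^2\partial_\eta F=-\frac{b\sinh\eta}T\,Y,
\]
where
\begin{align*}
Z&=\theta\delta+\beta(v^2+\zeta b^2),\\
Y&=\theta\delta-\beta v+\beta(\zeta-\tfrac23)b^2 .
\end{align*}
With $\chi=(1-\zeta)(1-v)\in[0,2)$ one has $b^2\sinh^2\eta/T^2=\Sigma(2-\chi)$.
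Also $\Sigma\le\chi$, since $b^2\le N^2=T_0(1-v)$. The left side of
Eq.~(\ref{Fcond}) minus the right side is consequently at most
\begin{equation}
\Sigma\,\big[\chi Z^2+(2-\chi)Y^2-2NZ\big].
\end{equation}
It suffices to show that $Z^2\le NZ$ and $Y^2\le NZ$. The first holds because
$0\le Z\le\delta+c=N$. For the second, the inequalities
$\zeta-\frac23\le\zeta/3$ and $\beta b^2=\mu c(N+c)\delta\le2\theta\delta$ give
\[
|Y|\le\theta\delta+\beta y,\qquad y=|v|+\zeta b^2/3 .
\]
By the Schwarz inequality $y^2\le\frac{10}9(v^2+\zeta b^2)$, and, since
$10\mu/9<1$,
\[
Y^2\le(\theta\delta+c)(\theta\delta+\mu\beta y^2)\le NZ .
\]
This proves Eq.~(\ref{calib}).

We now insert $u=(q/\lambda)u_a$ in Eq.~(\ref{lower}), with $a$ given by
Eq.~(\ref{adef}). If that value is $1$, we let $a$ increase to $1$ in the
resulting inequality. Equation~(\ref{V}) gives
\begin{multline}
\lim\Big[\frac{\langle H\rangle}{\rho d^2}-1\Big]\ge{\cal E}
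+\frac12\Big(\frac ha-\frac{q^2}{\lambda^2}\Big)\int|w-a|^2dP\\
+\frac12\Big(\frac ha+2-q^2\Big)\int n_z^2\,dP .
\label{final}
\end{multline}
Both coefficients are nonnegative, by the definition of $a$. Together with the
upper bound, this establishes Eq.~(\ref{main}).

The same inequalities determine the order. Suppose that
$\langle H\rangle=E(d)+o(d^2)$ and that we are not on a phase boundary. In the
commensurate and canted phases the first coefficient in Eq.~(\ref{final}) is
positive, so $P$ is concentrated at $w=a$. This settles the commensurate case. In
the soliton phase the second coefficient is positive, so $P$ is concentrated on
the equator. In the last two phases Eq.~(\ref{key}) must moreover be an equality
for $G=u({\bf n}_2)$ and almost every $s$. Applying it to
$u({\bf n}_2)+\varepsilon G$ with small $\varepsilon$ of both signs, we obtain
\begin{equation}
\frac d{dx}\int G\,dP_x=\int(\nabla u-q\boldsymbol\xi)({\bf n}_2)\cdot
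\nabla_2G\,dP_x .
\label{transport}
\end{equation}
The drift vanishes at the two canted points. On the equator it is the smooth flow
$\phi'=-(q/\lambda)|e^{i\phi}-a|$. Thus ${\bf n}_2$ is obtained from ${\bf n}_1$
by following the profile in Table~\ref{tab} for a distance $x$. On the equator,
$P$ must be the unique invariant distribution of this flow. It follows that {\it
for every fixed $x$, all joint moments of ${\bf M}(0)$ and ${\bf M}(x)$ converge
to those of ${\bf n}(x_0)$ and ${\bf n}(x_0+x)$, averaged over $x_0$}, with only
the weights of the two canted signs left free. The soliton lattice is therefore
present in the quantum ground state over any fixed number of periods.

References~\cite{radz,arm} predicted a fourth phase, a soliton lattice with a
spontaneous layer imbalance, reached continuously from its neighbors. In the
regime considered here it occupies no part of the $(h,q)$ plane. This is true
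already for the classical energy in Eq.~(\ref{upper}), which obeys the same lower
bound, and a change of length scale converts any positive easy-plane anisotropy
into the one used there. In Ref.~\cite{arm} the boundary between the two lattices
was identified with the linear canting instability of the planar one. Our bound
shows that the planar lattice is a global minimum all the way to the line
(\ref{first}), and that beyond this line the uniform canted state lies below
every modulated one. The transition is first order, and the spontaneous charge of
the bilayer capacitor disappears in a jump as the tilt is increased.

These results are asymptotic in $d/\ell$, and we have not estimated the rate of
convergence. They do not address samples with $d\sim\ell$, or the calculation of
Ref.~\cite{arm} at fixed large tunneling. Nor do they exclude a fourth phase in a
region which shrinks to a phase boundary as $d\to0$. The dipolar domains
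predicted in Ref.~\cite{arm} are compatible with them when the domains are much
wider than $\ell^2/d$. A proof of order at infinite distance for fixed $d>0$
would require further ideas.

\end{document}
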